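\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathrm{Pol}(\mathrm{Mat}_{n})_{q}}
\newcommand{\SU}{\mathbb{C}[SU_{2n}]_{q}}

\title{Lifting $*$-Representations of the Quantum Matrix Ball\\ by Cholesky Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Giselsson's theorem that every irreducible $*$-representation of $\Pol$ lifts to a $*$-representation of $\SU$ on the same Hilbert space, with a uniquely determined Weyl group element. We show that the matrix $Z$ of generators is a contraction, and complete it to a unitary matrix by Cholesky factorization of $I-Z^*Z$. Uniqueness of this factorization gives the classification of the irreducible $*$-representations. We also recover the description of the universal enveloping $C^*$-algebra by the Fock representation.
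\end{abstract}

\section{Introduction}
Fix $q\in(0,1)$. The $*$-algebra $\Pol$ is one of the quantum bounded symmetric domains of S.~Sinel'shchikov and L.~Vaksman~\cite{SV}. It deforms the polynomial functions on the ball of $n\times n$ contractions. Its Fock representation was constructed in~\cite{SSV}. For $n=2$, the irreducible $*$-representations were listed in~\cite{Tur} and the universal $C^*$-algebra was found in~\cite{PT}.

In~\cite{BGT}, O.~Bershtein, O.~Giselsson and L.~Turowska obtained the Fock representation from a $*$-homomorphism $\zeta:\Pol\to\SU$, which places the generators in the lower right block of a quantum unitary matrix. Giselsson~\cite{Gis} then proved that \emph{every} irreducible $*$-representation has the form
\[
\pi=\Pi\circ\zeta ,
\]
and that the permutation attached to $\Pi$ depends only on $\pi$. His argument is an induction on $n$, with two cases according to the kernels of the adjoint generators. It uses monomial bases, the Fock inner product and a calculus of paths, followed by a second induction for uniqueness. We know of no other proof.

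In this paper we construct $\Pi$ directly. For $q=1$ the theorem says that a contraction $Z$ is a corner of a unitary matrix of twice the size. The familiar dilation of P.~Halmos~\cite{Hal} uses the square root of $D=I-Z^*Z$, but a triangular factor of $D$ serves equally well, and it is the triangular factor that respects the quantum relations. One step of Cholesky's algorithm produces the row
\begin{equation}\label{row}
x=D_{pp}^{-1/2}\,(D_{p1},\dots,D_{pn}),
\end{equation}
where $p$ is the last index with $D_{pp}\ne0$. We prove that $Z$ with $x$ placed on top again satisfies the defining relations. Repeating this step, first for rows and then for columns, gives the lift. The uniqueness statement reduces to the uniqueness of Cholesky factors. Apart from textbook facts, the only result used in the proof of the main theorem is Soibelman's classification for $\SU$, and it is not needed to construct the lift.

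Several ingredients have precedents. The $R$-matrix relations of Section~3 have the shape of those of D.~Jordan's quantum differential operators on matrices~\cite{Jor}, where the analogue of $D$ is a quantum moment map and satisfies the reflection equation. Our identity~\eqref{key} is of this moment map type. A quantum Cholesky map for the reflection equation algebra appears in~\cite{DCF}, and the $*$-representations of that algebra are studied in~\cite{DCM}. The norm of the matrix of generators was estimated in the Fock representation in~\cite{SSV2}. Minimal coset representatives play the same role for quantum flag manifolds~\cite{SD} as they do here and in~\cite{Gis}. None of these results is used below. The statements in Section~4 are all due to Giselsson, and our contribution is their proof. We do not treat his encoding of the classification by diagrams.

Section~2 fixes the notation, and Section~3 puts the relations in matrix form. The results are stated in Section~4. The lift is constructed in Section~5, and its uniqueness is proved in Section~6.

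\section{The $*$-algebras $\Pol$ and $\C[SU_N]_q$}
Representations are unital and act by bounded operators on non-zero Hilbert spaces. We put $\lambda=q-q^{-1}$, and write $[i<j]$ for $1$ if $i<j$ and $0$ otherwise.

\subsection{$\Pol$}
An array $(x_{ia})$ is a \emph{quantum matrix} if its entries satisfy, for $i<j$ and $a<b$,
\begin{equation}\label{qm}
\begin{aligned}
x_{ia}x_{ib}&=qx_{ib}x_{ia},& x_{ia}x_{ja}&=qx_{ja}x_{ia},\\
x_{ib}x_{ja}&=x_{ja}x_{ib},& x_{ia}x_{jb}-x_{jb}x_{ia}&=\lambda x_{ib}x_{ja}.
\end{aligned}
\end{equation}
The $*$-algebra $\Pol$ is generated by an $n\times n$ quantum matrix $(z_i^a)$, with row index $i$, subject to the further relations
\begin{equation}\label{mixed}
(z_j^a)^*z_i^b=y_{ij}^{ab}\quad(i\ne j),\qquad
(z_i^a)^*z_i^b=q\,y_{ii}^{ab}+\lambda\sum_{k>i}y_{kk}^{ab}+(1-q^2)\delta_{ab}I,
\end{equation}
where
\[
y_{ij}^{ab}:=q^{\delta_{ab}}z_i^b(z_j^a)^*+\lambda\delta_{ab}\sum_{c>a}z_i^c(z_j^c)^*.
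\]
These are the four families of mixed relations listed in~\cite[Section 2.1]{Gis}. The \emph{Fock representation} $\pi_F$ is the unique irreducible $*$-representation having a non-zero vector annihilated by all the $(z_i^a)^*$; see~\cite{SSV}.

\subsection{The Quantum Group $\C[SU_N]_q$}
The algebra $\C[SU_N]_q$ is generated by an $N\times N$ quantum matrix $\mathbf t=(t_{ij})$ subject to
\[
{\det}_q\mathbf t:=\sum_{s\in S_N}(-q)^{\ell(s)}t_{1,s(1)}\cdots t_{N,s(N)}=I,
\]
where $\ell(s)$ is the number of inversions of $s$. The matrix $\mathbf t$ is invertible, and the involution is the one that makes it unitary. The $q$-determinant of any square quantum matrix commutes with its entries. See~\cite[Chapter 9]{KS} for these facts. It follows that $*$-representations of $\C[SU_N]_q$ are the same as unitary $N\times N$ quantum matrices of operators with $q$-determinant $I$.

Define operators on $\ell^2(\mathbb Z_+)$ by $ze_r=\sqrt{1-q^{2r+2}}\,e_{r+1}$ and $de_r=q^re_r$. For the transposition $s_k=(k,k+1)$, let $T^{s_k}$ be the $N\times N$ matrix with the block
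\begin{equation}\label{su2}
\begin{pmatrix}z^*&-qd\\ d&z\end{pmatrix}
\end{equation}
in rows and columns $k,k+1$, and equal to the identity matrix elsewhere. For a reduced word $w=s_{k_1}\cdots s_{k_l}$ put
\[
T^w=T^{s_{k_1}}\boxtimes\cdots\boxtimes T^{s_{k_l}},\qquad\text{where }(X\boxtimes Y)_{ij}=\sum_kX_{ik}\otimes Y_{kj}.
\]
For $\varphi\in[0,2\pi)^N$ with $\sum_j\varphi_j\in2\pi\mathbb Z$, let $e^{i\varphi}$ be the diagonal matrix with entries $e^{i\varphi_j}$. The $*$-representation $\mathbf t\mapsto T^we^{i\varphi}$ is denoted by $\pi_w\otimes\chi_\varphi$.

\begin{prop}[Soibelman; see {\cite[Chapter 3, Theorem 6.2.7]{KorS}}]\label{soib}
Up to equivalence, $\pi_w$ does not depend on the reduced word for $w$. The representations $\pi_w\otimes\chi_\varphi$ are irreducible and pairwise inequivalent, and every irreducible $*$-representation of $\C[SU_N]_q$ is equivalent to one of them.
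\end{prop}

Write $X\cong X'$ if a single unitary conjugates each entry of $X$ to the corresponding entry of $X'$. For a diagonal unitary scalar matrix $c$ we have
\begin{equation}\label{twist}
cT^w\cong T^wc^w,\qquad\text{where }(c^w)_j=c_{w(j)}.
\end{equation}
For $w=s_k$ the unitary is $e_r\mapsto(c_k/c_{k+1})^re_r$. The general case follows one factor at a time.

Finally, the $*$-homomorphism $\zeta:\Pol\to\SU$ of~\cite{BGT,Gis} is given by
\[
\zeta(z_i^a)=(-q)^{i-n}\,t_{n+i,n+a}.
\]

\section{$*$-Representations of $\Pol$}
In this section and in Sections 5.2 and 5.3 we allow any $q>0$ with $q\ne1$, and matrices may be rectangular. On each space $\C^k\otimes\C^k$ define the self-adjoint operator $R=R_q$ by
\[
R(e_i\otimes e_j)=q^{\delta_{ij}}e_j\otimes e_i+\lambda[i<j]\,e_i\otimes e_j .
\]
Then $R-R^{-1}=\lambda I$, and
\begin{equation}\label{Rinv}
R^{-1}(e_i\otimes e_j)=q^{-\delta_{ij}}e_j\otimes e_i-\lambda[j<i]\,e_i\otimes e_j .
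\end{equation}

An $m\times n$ matrix $Z$ over $B(K)$ is an operator $\C^n\otimes K\to\C^m\otimes K$. On spaces $\C^k\otimes\C^l\otimes K$, we write $Z_1$ (or $Z_2$) for $Z$ acting on the first (or second) factor and on $K$. For example, $Z_1Z_2$ has entries $Z_{ia}Z_{jb}$. Factors $\C^1$ are dropped, and a matrix acting on the only remaining factor carries no index. Operators on $K$ act entrywise. We call $Z$ \emph{irreducible} if its entries have no common non-trivial reducing subspace.

\begin{defn}
An $m\times n$ matrix $Z$ over $B(K)$ is a \emph{$q$-corner} if
\begin{align}
RZ_1Z_2&=Z_1Z_2R,\label{C1}\\
Z_2RZ_2^*&=Z_1^*R^{-1}Z_1+\lambda I.\label{C2}
\end{align}
\end{defn}

Equation~\eqref{C1} is the usual matrix form of~\eqref{qm}.

\begin{lem}\label{basic}
\begin{enumerate}[(1)]
\item If $Z$ is a $q$-corner, then $Z^*$ is a $q^{-1}$-corner.
\item $Z$ is a $q$-corner if and only if each row $x$ of $Z$ and the (possibly empty) matrix $Y$ of the rows below it satisfy
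\begin{align}
x_1Y_2&=Yx_2R,\tag{a}\label{a}\\
Y^*x_1&=x_2RY_2^*,\tag{b}\label{b}\\
x_1x_2R&=q\,x_1x_2,\tag{c}\label{c}\\
x_2Rx_2^*&=q^{-1}x^*x+\lambda(I-Y^*Y).\tag{d}\label{d}
\end{align}
\item If $q<1$ and $\pi$ is a $*$-representation of $\Pol$, then $Z_{ia}=(-q)^{n-i}\pi(z_i^a)$ defines a $q$-corner.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By~\eqref{Rinv}, the flip of the two factors conjugates $R_q^{-1}$ to $R_{1/q}$. Conjugate~\eqref{C2} and the adjoint of~\eqref{C1} by the flip. Since $\lambda$ changes sign when $q$ is inverted, this gives the two relations for $Z^*$.

(2) Let $r^1,\dots,r^m$ be the rows of $Z$. Split~\eqref{C1} and~\eqref{C2} into blocks according to the row indices $i,j$:
\begin{align*}
r^i_1r^j_2R&=q^{\delta_{ij}}r^j_1r^i_2+\lambda[i<j]\,r^i_1r^j_2,\\
r^i_2R(r^j_2)^*&=q^{-\delta_{ij}}(r^j)^*r^i+\lambda\delta_{ij}\Big(I-\sum_{k>i}(r^k)^*r^k\Big).
\end{align*}
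In each line the $(i,j)$ and $(j,i)$ equations are equivalent: use $R-\lambda I=R^{-1}$ in the first line, and take adjoints in the second. The equations with $i\neq j$ are therefore~\eqref{a} and~\eqref{b}. Those with $i=j$ are~\eqref{c} and~\eqref{d}.

(3) Rescaling rows preserves~\eqref{qm}, so~\eqref{C1} holds. The matrix $F_{ij}=r^i_2R(r^j_2)^*$ has $(a,b)$ entry $(-q)^{2n-i-j}\pi(y_{ij}^{ab})$. Hence~\eqref{mixed} says that $F_{ij}=(r^j)^*r^i$ for $i\ne j$, and that
\[
(r^i)^*r^i=qF_{ii}-\lambda G_i,\qquad\text{where } G_i:=q^{2(n-i)+1}I-\sum_{k>i}q^{2(k-i)}F_{kk}.
\]
We have $G_n=qI$ and $G_{i-1}=q^2(G_i-F_{ii})=G_i-q(r^i)^*r^i$. So $G_i=q(I-\sum_{k>i}(r^k)^*r^k)$, and solving for $F_{ii}$ gives~\eqref{d}.
\end{proof}

\section{Main Results}
We return to $0<q<1$. The following is Theorem 4.1 of~\cite{Gis}.

\begin{thm}\label{main}
Let $\pi$ be an irreducible $*$-representation of $\Pol$ on $K$. Then $\pi=\Pi\circ\zeta$ for an irreducible $*$-representation $\Pi$ of $\SU$ on $K$. In particular, $\pi\cong(\pi_w\otimes\chi_\varphi)\circ\zeta$ for some $w\in S_{2n}$ and some $\varphi$. If $(\pi_w\otimes\chi_\varphi)\circ\zeta$ and $(\pi_\sigma\otimes\chi_\psi)\circ\zeta$ are irreducible and equivalent, then $w=\sigma$.
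\end{thm}

The existence of $\Pi$ is proved in Section~5, and the second assertion then follows from Proposition~\ref{soib}. The last assertion is contained in the next theorem, which is proved in Section~6. Call $w\in S_{2n}$ \emph{minimal} if both $w$ and $w^{-1}$ are increasing on $\{1,\dots,n\}$. These are the shortest elements of the double cosets of $S_n\subseteq S_{2n}$.

\begin{thm}\label{class}
The representation $(\pi_w\otimes\chi_\varphi)\circ\zeta$ is irreducible if and only if $w$ is minimal. For minimal $w$ and $\sigma$, we have $(\pi_w\otimes\chi_\varphi)\circ\zeta\cong(\pi_\sigma\otimes\chi_\psi)\circ\zeta$ if and only if $w=\sigma$ and $\varphi_j=\psi_j$ for all $j>n$ with $w(j)>n$.
\end{thm}

\begin{cor}
The norm closure of $\pi_F(\Pol)$ is the universal enveloping $C^*$-algebra of $\Pol$.
\end{cor}

\begin{proof}
We must show that $\|\pi(f)\|\le\|\pi_F(f)\|$ for all $\pi$ and $f$. We may take $\pi$ irreducible, so that $\pi=(\pi_w\otimes\chi_\varphi)\circ\zeta$. Let $s\in S_{2n}$ exchange $j$ and $n+j$ for all $j\leq n$, and let $g$ be the longest element of $S_n$. The longest element of $S_{2n}$ is $w_0=gsg$, and the three lengths add.

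A reduced word for $w_0$ contains a reduced word for $w$ as a subword. The Toeplitz algebra $C^*(z,d)$ has a character with $z\mapsto1$ and $d\mapsto0$. Applying it to the tensor factors outside the subword turns $T^{w_0}$ into $T^w$. The two factors $T^g$ of $T^{w_0}$ only mix the first $n$ rows and the first $n$ columns. Therefore
\[
\|\pi(f)\|\le\|(\pi_{w_0}\otimes\chi_\varphi)(\zeta(f))\|=\|(\pi_s\otimes\chi_\varphi)(\zeta(f))\|.
\]
It remains to see that $(\pi_s\otimes\chi_\varphi)\circ\zeta\cong\pi_F$, as in~\cite{BGT}. This representation is irreducible by Theorem~\ref{class}. By Lemma~\ref{pivots} below, $T^s_{n+j,j}$ is self-adjoint and fixes $e_0\otimes\cdots\otimes e_0$ for $j\le n$. Since $\sum_kT^s_{n+j,k}(T^s_{n+j,k})^*=I$, the adjoints of all other entries in row $n+j$ annihilate this vector.
\end{proof}

\section{Proof of the Main Result: Existence of Lifting}
\subsection{An Example}
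Let $n=1$ and $Z=z$, the weighted shift of Section 2.2. Here $I-z^*z=q^2d^2$, so~\eqref{row} gives the new row $qd$ and the isometry $V=\binom{qd}{z}$. Now apply~\eqref{row} to $V^*$. The last row of $I-VV^*$ is $(-dz,\;d^2)$, so the new row is $(-z,\;d)$. Taking adjoints gives
\[
\begin{pmatrix}-z^*&qd\\ d&z\end{pmatrix}.
\]
This matrix has $q$-determinant $-I$, and dividing its first row by $-1$ gives~\eqref{su2}. The general proof consists of the same three steps.

\subsection{Auxiliary Lemmas}
\begin{lem}\label{contr}
Let $Z$ be a $q$-corner and $D=I-Z^*Z$. Then
\begin{equation}\label{key}
D_1Z_2=Z_2RD_2R,
\end{equation}
and $0\le D\le I$.
\end{lem}

\begin{proof}
By~\eqref{C1},~\eqref{C2} and $R^2=I+\lambda R$,
\[
Z_1^*Z_1Z_2=Z_1^*R^{-1}Z_1Z_2R=(Z_2RZ_2^*-\lambda I)Z_2R=Z_2(I-RD_2R).
\]
This is~\eqref{key}.

It remains to prove $\|Z\|\le1$. Replacing $Z$ by $Z^*$ if necessary, we may assume that $q>1$, so that $\lambda>0$. Suppose that $-\mu:=\min\operatorname{spec}D<0$. After passing to an ultrapower of $K$, which turns approximate eigenvectors into eigenvectors~\cite{Ber}, we may assume that $D\xi=-\mu\xi$ for some $\xi=\sum_ae_a\otimes\xi_a\ne0$. Let $i$ be the first index with $\xi_i\ne0$, and put $\eta=e_i\otimes\xi$. Then $D_2\eta=-\mu\eta$, and~\eqref{Rinv} gives
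\[
\langle\eta,R^{-1}\eta\rangle=q^{-1}\|\xi_i\|^2>0 .
\]
Put $G=RD_2R+\mu I$. By~\eqref{key},
\[
(I-D_2)G=Z_2^*(D_1+\mu I)Z_2\ge0 .
\]
A self-adjoint product of two self-adjoint operators has commuting factors. So $G$ commutes with $D_2$, and hence with the projection $E$ onto $\ker(D_2+\mu I)$. On the range of $E$ we have $I-D_2=(1+\mu)I$, so $G$ is positive there. But $\theta=ER^{-1}\eta$ satisfies
\[
G\theta=E(RD_2+\mu R^{-1})\eta=-\mu E(R-R^{-1})\eta=-\lambda\mu\eta .
\]
Thus $\langle G\theta,\theta\rangle=-\lambda\mu\langle\eta,R^{-1}\eta\rangle<0$, a contradiction.
\end{proof}

\begin{lem}\label{square}
A unitary $m\times n$ quantum matrix $T$ over $B(K)$ is square, and ${\det}_qT$ is unitary.
\end{lem}

\begin{proof}
Let $\Lambda^k_n\subseteq(\C^n)^{\otimes k}$ be the subspace on which $R$, acting on any two adjacent factors, equals $-q^{-1}$. It is spanned by the vectors $\sum_{s\in S_k}(-q)^{\ell(s)}e_{i_{s(1)}}\otimes\cdots\otimes e_{i_{s(k)}}$ with $i_1<\dots<i_k$, so it is non-zero exactly when $k\le n$. By~\eqref{C1}, the unitary $T_1T_2\cdots T_k$ intertwines these copies of $R$. It therefore maps $\Lambda^k_n\otimes K$ onto $\Lambda^k_m\otimes K$ for every $k$, which forces $m=n$. For $k=n$ the space $\Lambda_n^n$ is a line. The coefficient of $e_1\otimes\cdots\otimes e_n$ shows that our unitary acts on $\Lambda^n_n\otimes K$ as ${\det}_qT$.
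\end{proof}

\subsection{Adding Rows}
\begin{prop}\label{extend}
Let $Z$ be an irreducible $m\times n$ $q$-corner. By placing at most $n$ rows on top of $Z$, one can obtain a $q$-corner $V$ with $V^*V=I$. If $ZZ^*=I$, then one can also arrange that $VV^*=I$.
\end{prop}

\begin{proof}
Let $D=I-Z^*Z$. If $D=0$, take $V=Z$. Otherwise let $p$ be the last index with $D_{pp}\ne0$. Since $D\geq 0$, the rows and columns of $D$ after the $p$-th vanish. Let $u$ be the vector $e_p$, regarded as an $n\times1$ scalar matrix, and put
\[
y=u^*D,\qquad h=D_{pp}^{1/2},\qquad Q=\operatorname{diag}(q^{\delta_{ap}})_{a=1}^n .
\]
Thus $y$ is the $p$-th row of $D$. Let $P$ be the projection onto the span of $e_1,\dots,e_p$, so that $PD=DP=D$. The definition of $R$ gives
\begin{equation}\label{Ru}
u_1^*R=Qu_2^*+\lambda(I-P)u_1^*,\qquad Ru_2=u_1Q^{-1}+\lambda u_2P .
\end{equation}
Since $(I-P)u_1^*D_2=(I-P)Du_1^*=0$, the first formula yields
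\begin{equation}\label{uRD}
u_1^*RD_2=Qy_2,\qquad\text{and hence}\qquad y_2Ru_1=u_2^*(Qy_2)^*=h^2Q .
\end{equation}
Multiplying~\eqref{key} and its adjoint on the left by $u_1^*$, we get
\begin{equation}\label{yZ}
y_1Z_2=ZQy_2R,\qquad Z^*y_1=Qy_2RZ_2^* .
\end{equation}

\emph{Step 1: the new row.} Multiply the first equation in~\eqref{yZ} on the right by $u_1$. By~\eqref{uRD}, this gives $h^2Z=Z(hQ)^2$. Both $h$ and $hQ$ are positive, so by functional calculus
\begin{equation}\label{hZ}
hZ=ZhQ,\qquad Z^*h=hQZ^* .
\end{equation}
Entrywise, $hZ_{ia}=q^{\delta_{ap}}Z_{ia}h$. Hence $\ker h$ reduces every $Z_{ia}$, and by irreducibility $h$ is injective with dense range. We may therefore cancel $h$ on either side of an equation.

Since $0\le D\le I$, we have $yy^*=(D^2)_{pp}\le h^2$. Douglas's lemma~\cite{Dou} states that $AA^*\le BB^*$ implies $A=BC$ for a contraction $C$. So there is a bounded row $x$ with
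\[
y=hx .
\]
Its $p$-th entry is $xu=h$, and its later entries are zero. By~\eqref{hZ}, $hQ$ commutes with $Z^*Z$. Multiplying $DhQ=hQD$ on the left by $u^*$ and cancelling $h$, we get
\begin{equation}\label{xh}
xhQ=q\,hx .
\end{equation}

\emph{Step 2: the relations.} We verify \eqref{a}--\eqref{d} for $x$ and $Y=Z$. Substitute $y=hx$ in~\eqref{yZ} and use~\eqref{hZ}:
\[
h\,x_1Z_2=h\,Zx_2R,\qquad hQ\,Z^*x_1=hQ\,x_2RZ_2^* .
\]
This proves~\eqref{a} and~\eqref{b}. Together they give $Z^*Zx_2R=Z^*x_1Z_2=x_2RZ_2^*Z_2$, that is,
\begin{equation}\label{Dx}
Dx_2R=x_2RD_2 .
\end{equation}
The two remaining relations are a row and a column of this identity. Multiply~\eqref{Dx} on the left by $u^*$, and use~\eqref{uRD} and~\eqref{xh}:
\[
h\,x_1x_2R=x\,u_1^*RD_2=xQh\,x_2=qh\,x_1x_2 .
\]
This proves~\eqref{c}. Multiply~\eqref{Dx} on the right by $u_2$, and use~\eqref{Ru} and~\eqref{xh}:
\[
x_2Rx_2^*\,h=Dx_2Ru_2=DuxQ^{-1}+\lambda DhP=x^*hxQ^{-1}+\lambda Dh=(q^{-1}x^*x+\lambda D)\,h .
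\]
This proves~\eqref{d}. By Lemma~\ref{basic}(2), $\widetilde Z=\binom xZ$ is a $q$-corner.

\emph{Step 3: iteration.} The matrix $\widetilde Z$ is irreducible, and the diagonal entries of $I-\widetilde Z^*\widetilde Z=D-x^*x$ vanish from the $p$-th onwards. So $p$ decreases strictly, and after at most $n$ steps we reach an isometry.

If $ZZ^*=I$, then $D^2=D$ and $DZ^*=0$. Thus $hxx^*h=(D^2)_{pp}=h^2$ and $hxZ^*=u^*DZ^*=0$. It follows that $xx^*=I$ and $xZ^*=0$, so $\widetilde Z\widetilde Z^*=I$. This property is therefore kept at every step.
\end{proof}

\subsection{The Lift}
Let $\pi$ be an irreducible $*$-representation of $\Pol$ on $K$, and let $Z$ be its $q$-corner from Lemma~\ref{basic}(3). Proposition~\ref{extend} extends $Z$ to an isometric $q$-corner $V$ with at most $2n$ rows. When $Y^*Y=I$, the row $x=0$ satisfies \eqref{a}--\eqref{d}. Adding zero rows on top, we may thus assume that $V$ is $2n\times n$.

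Now $V^*$ is an irreducible $q^{-1}$-corner and a coisometry. Proposition~\ref{extend} extends it to a unitary $q^{-1}$-corner $W$. Then $T=W^*$ is a unitary quantum matrix with $2n$ rows, whose last $n$ columns form $V$. By Lemma~\ref{square}, $T$ is $2n\times2n$ and $\Delta={\det}_qT$ is unitary.

Since $\Delta$ commutes with the entries of $T$, multiplying the first row of $T$ by $\Delta^{-1}$ gives a unitary quantum matrix with $q$-determinant $I$. Its lower right block is still $Z$. It therefore defines a $*$-representation $\Pi$ of $\SU$ on $K$ with $\Pi\circ\zeta=\pi$, and $\Pi$ is irreducible because $\pi$ is. \qed

\begin{rem}
Reducible $*$-representations lift as well. Irreducibility was used only to make $h$ injective. In general $\ker h$ is a reducing subspace. On its orthogonal complement the row $x$ can be added, and on $\ker h$ the index $p$ has already decreased. So $K$ splits into finitely many reducing subspaces on which the construction applies, and one takes the direct sum of the lifts.
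\end{rem}

\section{Irreducible $*$-representations of $\Pol$}
\subsection{Echelon Matrices}
The \emph{pivot} of a non-zero row or column is its last non-zero entry. An operator matrix is an \emph{echelon matrix} if its zero rows come first, and the pivots of the other rows are positive injective operators that move strictly to the right as one goes down.

\begin{lem}\label{chol}
An echelon matrix $X$ with a given number of rows is determined by $X^*X$.
\end{lem}

\begin{proof}
If $X^*X=0$, then $X=0$. Otherwise let $x$ be the last row of $X$, with pivot $h$ in column $p$. All other entries of $X$ in columns $\ge p$ vanish. So $p$ is the last index with $(X^*X)_{pp}\ne0$, we have $(X^*X)_{pp}=h^2$, and the $p$-th row of $X^*X$ is $hx$. This determines $h$ and then $x$. Delete $x$, subtract $x^*x$ from $X^*X$, and repeat.
\end{proof}

\begin{lem}\label{pivots}
Let $w\in S_{2n}$ and $i\le n$.
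\begin{enumerate}[(1)]
\item If $w^{-1}$ is increasing on $\{1,\dots,n\}$, then the pivot of row $i$ of $T^w$ lies in column $w^{-1}(i)$. It is a tensor product of factors $I$ and $-qd$.
\item If $w$ is increasing on $\{1,\dots,n\}$, then the pivot of column $i$ of $T^w$ lies in row $w(i)$. It is a tensor product of factors $I$ and $d$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) by induction on $\ell(w)$, the case $\ell(w)=0$ being clear. Write $T^w=T^v\boxtimes T^{s_k}$, where $w=vs_k$ and $v(k)<v(k+1)$. The inversions of $w^{-1}$ are those of $v^{-1}$ together with the pair $(v(k),v(k+1))$. Hence $v^{-1}$ is increasing on $\{1,\dots,n\}$, and $v(k+1)>n$. So the pivot of row $i$ of $T^v$ lies in column $j=v^{-1}(i)\ne k+1$.

The factor $T^{s_k}$ mixes only columns $k$ and $k+1$. If $j\ne k$, the pivot stays in column $j$ and is tensored with $I$. If $j=k$, it moves to column $k+1$ and is tensored with $-qd$. In both cases its column is $s_k(j)=w^{-1}(i)$.

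Part (2) follows in the same way from $T^w=T^{s_k}\boxtimes T^v$, with rows and columns exchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{class}}
Up to fixed scalars, the generators of $\Pol$ act in $(\pi_w\otimes\chi_\varphi)\circ\zeta$ as the entries of the lower right $n\times n$ block $Z$ of $T^we^{i\varphi}$.

If $w$ is not minimal, it has a reduced word that begins or ends with some $s_k$, $k<n$. The entries of $Z$ then act as the identity on the corresponding tensor factor, so the representation is reducible. (This observation is as in~\cite{Gis}.)

Let $w$ be minimal, and let $\Gamma$ be the group of diagonal unitary scalar $2n\times 2n$ matrices whose last $n$ diagonal entries are $1$. Multiplication by $\Gamma$ on either side does not change $Z$. By Lemma~\ref{pivots}, there are $c,c'\in\Gamma$ such that in
\[
\widehat T:=cT^we^{i\varphi}c'=\begin{pmatrix}A&B\\ C&Z\end{pmatrix}
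\]
both $B$ and the $n\times 2n$ matrix $(A^*\ \ C^*)$ are echelon matrices. Indeed, choose $c$ to make the row pivots of $B$ positive, and then $c'$ to make the pivots of the first $n$ columns positive. Since $\widehat T$ is unitary,
\[
B^*B=I-Z^*Z,\qquad \binom AC\binom AC^{*}=I-\binom BZ\binom BZ^{*}.
\]
By Lemma~\ref{chol}, $Z$ determines $B$, and then $A$ and $C$. Let $Z'$ and $\widehat T'$ be obtained in the same way from a minimal $\sigma$ and from $\psi$. Conjugation by a unitary $U$ preserves echelon matrices, so
\begin{equation}\label{rigid}
UZU^*=Z'\quad\Longrightarrow\quad U\widehat TU^*=\widehat T'.
\end{equation}

First take $\widehat T'=\widehat T$. By~\eqref{rigid}, a unitary commuting with the entries of $Z$ commutes with those of $T^w$, and so is a scalar by Proposition~\ref{soib}. Hence $(\pi_w\otimes\chi_\varphi)\circ\zeta$ is irreducible.

Next suppose that $Z\cong Z'$. By~\eqref{rigid} and~\eqref{twist}, there are $a,b\in\Gamma$ with
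\[
T^we^{i\varphi}\cong aT^\sigma e^{i\psi}b\cong T^\sigma\,(a^\sigma e^{i\psi}b).
\]
Comparing $q$-determinants shows that $a^\sigma e^{i\psi}b$ has determinant $1$. Proposition~\ref{soib} now gives $w=\sigma$ and
\begin{equation}\label{phases}
e^{i\varphi_j}=a_{w(j)}\,e^{i\psi_j}\,b_j,\qquad j=1,\dots,2n .
\end{equation}
In particular, $\varphi_j=\psi_j$ whenever $j>n$ and $w(j)>n$.

Conversely, suppose that $w=\sigma$ and that these coordinates agree. Then~\eqref{phases} can be solved with $a,b\in\Gamma$. By~\eqref{twist} we get $T^we^{i\varphi}\cong aT^we^{i\psi}b$, and so $Z\cong Z'$. This proves Theorem~\ref{class}, and with it the last assertion of Theorem~\ref{main}. \qed

\end{document}
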